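# All relations among multiple Eisenstein series in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Chen, Huang and Tsui proved that the multiple Eisenstein series of rank $r$ over $\mathbb F_q[\theta]$ define a homomorphism on the $q$-shuffle algebra. For every $r\ge2$ we determine its kernel and image over any field between $\mathbb F_q(\theta)$ and $\mathbb C_\infty$. The series with all entries at most $q^r$ and last entry less than $q^r$ form a basis. All relations come from one explicit relation of weight $q^r$, and the image is a polynomial ring. The method also gives an algebraic independence theorem for values of Drinfeld modular forms.

## 1. Introduction

Let $q$ be a power of a prime $p$. Put $A=\mathbb F_q[\theta]$, $K=\mathbb F_q(\theta)$ and $K_\infty=\mathbb F_q((1/\theta))$, and let $\mathbb C_\infty$ be the completion of an algebraic closure of $K_\infty$. An *index* is a possibly empty tuple $\mathfrak s=(s_1,\dots,s_m)$ of positive integers. Its weight is $\sum s_i$ and its depth is $m$.

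Let $\Omega^r$ be the set of $\mathbf z=(z_1,\dots,z_r)\in\mathbb C_\infty^r$ with $K_\infty$-linearly independent coordinates and $z_r=1$. An element $\sum f_iz_i$ of $\Lambda_{\mathbf z}=\sum Az_i$ is *positive* if its first nonzero coefficient $f_i$ is monic. Its *level* is then $(r+1-i,\deg f_i)$. For positive elements, $\lambda\succ\lambda'$ means that $\lambda$ has lexicographically larger level. The multiple Eisenstein series of [Che, CCHT1] are
$$E_r(\mathfrak s;\mathbf z)=\sum_{\lambda_1\succ\dots\succ\lambda_m\ \text{positive}}\lambda_1^{-s_1}\cdots\lambda_m^{-s_m}.$$
For $r=1$ they are Thakur's multiple zeta values.

For an $\mathbb F_q$-subspace $W\subset\mathbb C_\infty$ with finitely many points in each disc, put $e_W(x)=x\prod_{0\ne w\in W}(1-x/w)$. We use the standard properties of these functions [Go, Ch. 4]. In particular, for an $A$-lattice $\Lambda$ of rank $k$,
$$e_\Lambda(\theta x)=\sum_{n\ge0} g_n(\Lambda)\,e_\Lambda(x)^{q^n},\qquad g_k(\Lambda)\neq0,\qquad g_n(\Lambda)=0\ \text{ for } n>k.$$

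### 1.1. Previous results

The following is known for $r\ge2$.

* T.-W. Chang, Chen, Huang and Tsui [CCHT1] proved that $\widehat E_r:x_{\mathfrak s}\mapsto E_r(\mathfrak s)$ is a homomorphism on the $q$-shuffle algebra $\mathcal R$, an $\mathbb F_p$-algebra with basis $(x_{\mathfrak s})$. They asked whether linear relations among multiple zeta values lift to the $E_r(\mathfrak s)$.
* The same authors [CCHT2] proved that the series of weight at most $w$ are $\mathbb C_\infty$-linearly independent when $r$ is large in terms of $w$.
* C.-Y. Chang, Chen, Huang and Tsui [CCHT3] proved that, in each rank, the $\mathbb C_\infty$-linear relations are spanned by homogeneous relations defined over $K$.

To my knowledge, no basis, dimension formula or complete set of relations was known in any rank $r\geq2$.

Much more is known for $r=1$. Following Ngo Dac's spanning theorem [ND], a basis was established in [CCM] and [IKLNP]. The relations predicted by Todd [To] are complete [CCM, Hu], and Hu [Hu] also determined the relations among truncated sums. Lai [La] proved that the $K$-algebra of multiple zeta values is a polynomial ring. Relations over $\mathbb F_q$ were found in [IKN] and determined in [HHLL].

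### 1.2. New results

Fix $r$ and put $Q=q^r$. Let $\mathcal B$ consist of the empty index and all $(s_1,\dots,s_m)$ with every $s_i\le Q$ and $s_m<Q$.

**Theorem A.** *Let $r\ge2$.*

1. *Each $E_r(\mathfrak s)$ is a $K$-linear combination of the $E_r(\mathfrak b)$ with $\mathfrak b\in\mathcal B$ of the same weight.*
2. *The $E_r(\mathfrak b)$, $\mathfrak b\in\mathcal B$, are linearly independent over $\mathbb C_\infty$. More strongly, fix any $\mathbf z'=(z_2,\dots,z_r)\in\Omega^{r-1}$. As functions of $z_1$ alone, they are linearly independent over $\mathbb C_\infty[t]$, where $t=1/e_{\Lambda_{\mathbf z'}}(z_1)$.*

*Hence the dimension $d_r(w)$ of the span of the series of weight $w$, over $K$ or over $\mathbb C_\infty$, satisfies*
$$\sum_{w\ge0}d_r(w)x^w=\frac{1-x^Q}{1-x-x^2-\dots-x^Q}.\tag{1}$$

To state the relations, let $\mathcal H$ be the $K$-algebra of quasi-symmetric functions. It is graded by weight and has the basis
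$$M_{\mathfrak s}=\sum_{i_1>\dots>i_m}U_{i_1}^{s_1}\cdots U_{i_m}^{s_m}.$$
A subscript, as in $\mathcal H_F$, indicates coefficients in $F$. Let $y_s$ be the linear operator $M_{\mathfrak s}\mapsto M_{(s,\mathfrak s)}$, and put $y_{\mathfrak s}=y_{s_1}\cdots y_{s_m}$. Define $a_n,\gamma_n\in\mathcal H$, both of weight $q^n-1$, by
$$a_0=1,\quad a_n=-y_{q-1}(a_{n-1}^q),\quad e(x)=\sum_{n\ge0} a_nx^{q^n},\quad e(\theta x)=\sum_{n\ge0}\gamma_n\,e(x)^{q^n}.\tag{2}$$
Let $\kappa_{s,j}$ be the coefficient of $x^{s-1}$ in $e(x)^{j-1}$, and set
$$X_\emptyset=1,\qquad X_{(s,\mathfrak s)}=\sum_{j=1}^s y_j(\kappa_{s,j}X_{\mathfrak s}).$$
Here $\kappa_{s,j}$ has weight $s-j$ and $\kappa_{s,s}=1$. So $X_{\mathfrak s}$ is $M_{\mathfrak s}$ plus an $\mathbb F_p$-combination of lexicographically smaller terms of the same weight. Thus the $X_{\mathfrak s}$ form a basis, and we identify $\mathcal R$ with $\mathcal H_{\mathbb F_p}$ by $x_{\mathfrak s}\mapsto X_{\mathfrak s}$. Finally, put
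$$\gamma=\gamma_r,\qquad \rho=M_{(Q)}-y_1\gamma,$$
$$J=\operatorname{span}_K\big\{\,y_{\mathfrak a}\big(y_s(\rho f)-y_{s+1}(\gamma f)\big):\ \mathfrak a\text{ an index},\ s\ge1,\ f\in\mathcal H\,\big\},\qquad I=J+\rho\mathcal H.$$

**Theorem B.** *Let $r\ge2$ and let $F$ be a field with $K\subset F\subset\mathbb C_\infty$. The map $X_{\mathfrak s}\mapsto E_r(\mathfrak s)$ is an algebra homomorphism on $\mathcal H_F$ with kernel exactly $I_F$. Its image is a polynomial ring over $F$ on homogeneous generators. These can be chosen to include the modular forms $g_1,\dots,g_r$.*

This answers the question of [CCHT1]: a relation $\sum c_{\mathfrak s}\zeta_A(\mathfrak s)=0$ lifts to rank $r$ if and only if $\sum c_{\mathfrak s}X_{\mathfrak s}\in I_{\mathbb C_\infty}$.

**Corollary C.** *Let $r\ge2$. The series of weight less than $q^r$ are $\mathbb C_\infty$-linearly independent. In weight $q^r$ the only relation, up to a scalar, is $\rho$. The map $\widehat E_r$ is not injective even on the $\mathbb F_p$-algebra $\mathcal R$.*

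For example, when $r=2$ the relation $\rho$ reads
$$E_2(q^2)+(\theta^q-\theta)\,E_2(1,q^2-1)-(\theta^q-\theta)^q\,E_2(1,q-1,q^2-q)=0.$$

The proof also yields a statement about values.

**Theorem D.** *Let $\Lambda=\Lambda'\oplus A\omega_r$ be an $A$-lattice of rank $r$. Suppose that $g_1(\Lambda'),\dots,g_{r-1}(\Lambda')$ and $e_{\Lambda'}(\omega_r)$ are algebraic over $K$. Then $g_1(\Lambda),\dots,g_r(\Lambda)$ are algebraically independent over $K$.*

For $r=2$ and $\Lambda'$ the Carlitz lattice, this says that the normalized modular forms $g$ and $\Delta$ take algebraically independent values wherever the parameter at infinity is algebraic. It strengthens the theorem of Ably, Denis and Recher [ADR] that $j=g^{q+1}/\Delta$ is transcendental at such points.

### 1.3. Method

Section 2 writes the series as quasi-symmetric functions of a sequence that obeys a recursion of degree $Q$. Section 3 shows that $J$ is the ideal of relations among the truncated series. Section 4 shows that $\mathcal H/J$ is a polynomial ring with $\rho$ as a generator. Section 5 shows that passing to the limit lowers the dimension by at most one, so $\rho$ is the only new relation.

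Three ideas are borrowed from rank one: the passage to the stuffle algebra, the shape of the relations, and the triangularity argument of Lemma 2.3 (see [To, ND, CCM, IKLNP, Hu]). Section 5 is a variant of Mahler's method; see [De, Fe] for that method in characteristic $p$. The proofs of A–D use none of the results in §1.1. Sections 2–5 hold for all $r\ge1$.

## 2. The fundamental relation

Put $\partial_0=\mathrm{id}$. For $j\ge1$ define $\partial_j$ by $\partial_j1=0$, $\partial_j(y_jf)=f$, and $\partial_j(y_sf)=0$ for $s\ne j$. Adjoining a new largest variable $U$, of weight one, gives the graded algebra homomorphism
$$T:\mathcal H\to\mathcal H[U],\qquad Tf=\sum_{j\ge0}U^j\partial_jf.$$
We have $T(y_sf)=y_sf+U^sf$. In particular,
$$Ta_n=a_n-U^{q-1}a_{n-1}^q,\qquad T\rho=\rho+U^Q-U\gamma.\tag{3}$$
Comparing coefficients in (2) gives $\gamma_0=\theta$ and, for $n\geq1$,
$$\gamma_n=(\theta^{q^n}-\theta)a_n-\sum_{0<j<n}\gamma_ja_{n-j}^{q^j}.\tag{4}$$
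Hence $\gamma_n\in\theta\,\mathcal H_{\mathbb F_p[\theta]}$. Moreover, the subalgebra
$$\mathcal G=K[\gamma_1,\dots,\gamma_r,\rho]=K[a_1,\dots,a_r,\rho]$$
satisfies $T\mathcal G\subset\mathcal G[U]$.

For a $K$-algebra homomorphism $P:\mathcal H\to L$ and $u\in L$, define the homomorphism $u\triangleright P$ by
$$(u\triangleright P)(f)=\sum_{j\ge0}u^jP(\partial_jf).$$

**Lemma 2.1.** *If $P(J)=0$ and $P(\rho)=uP(\gamma)$, then $P'=u\triangleright P$ satisfies $P'(J)=0$ and $P'(\rho)=u^Q$.*

*Proof.* For $h=y_s(\rho f)-y_{s+1}(\gamma f)$ we have
$$P'(h)=P(h)+u^s\big(P(\rho)-uP(\gamma)\big)P(f)=0.$$
The other generators of $J$ have the form $y_sh$ with $h\in J$, and $P'(y_sh)=P(y_sh)+u^sP(h)=0$. The last assertion follows from (3). ∎

Let $\omega=(\omega_1,\dots,\omega_r)\in\mathbb C_\infty^r$ have $K_\infty$-linearly independent coordinates. Put $\Lambda_k=A\omega_1+\dots+A\omega_k$. Order the pairs $i=(k,d)$, with $1\le k\le r$ and $d\ge0$, lexicographically. Write $i^+=(k,d+1)$, and put
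$$b_i=\theta^d\omega_k,\qquad W_i=\operatorname{span}_{\mathbb F_q}\{b_j:j<i\},\qquad u_i=\frac1{e_{W_i}(b_i)}=\sum_{\lambda\in b_i+W_i}\frac1\lambda\ne0.$$
The cosets $b_i+W_i$ are disjoint subsets of $\Lambda_r$, so only finitely many meet a given disc. Thus the family $(u_i)$ tends to zero, and quasi-symmetric functions can be evaluated on it.

Let $P_i:\mathcal H\to\mathbb C_\infty$ be evaluation on $(u_j)_{j<i}$. Let $P_\omega=P_{(r+1,0)}$ be evaluation on the whole family, and put $W_{(r+1,0)}=\Lambda_r$. These maps are $K$-algebra homomorphisms. The map $P_{(1,0)}$ kills all elements of positive weight, and
$$P_{i^+}=u_i\triangleright P_i,\qquad P_{(k+1,0)}=\lim_{d\to\infty}P_{(k,d)}.$$

**Proposition 2.2.**

1. *$P_i(e(x))=e_{W_i}(x)$. Hence $P_{(k+1,0)}(\gamma_n)=g_n(\Lambda_k)$.*
2. *If $\omega=(z_r,\dots,z_1)$ with $\mathbf z\in\Omega^r$, then $P_\omega(X_{\mathfrak s})=E_r(\mathfrak s;\mathbf z)$.*
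3. *For $i=(k,d)$ with $k\le r$, we have $P_i(J)=0$ and $P_i(\rho)=u_iP_i(\gamma)$. Moreover $P_\omega(I)=0$.*

*Proof.* (1) Comparing zeros and linear terms gives
$$e_{W_{i^+}}=e_{W_i}-u_i^{q-1}e_{W_i}^q.\tag{5}$$
This is the recursion (3) for the $a_n$. Both sides of the assertion are compatible with $d\to\infty$, so it follows by induction on $i$.

(2) Put $S_i(s)=\sum_{\lambda\in b_i+W_i}\lambda^{-s}$. The usual generating series for Goss polynomials is
$$\sum_{s\ge1}S_i(s)x^{s-1}=\frac1{e_{W_i}(b_i-x)}=\sum_{j\ge1}u_i^j\,e_{W_i}(x)^{j-1}.$$
So $S_i(s)=\sum_ju_i^jP_i(\kappa_{s,j})$, and therefore
$$P_i(X_{(s,\mathfrak s)})=\sum_{l<i}S_l(s)P_l(X_{\mathfrak s}).$$
Since $b_l+W_l$ is the set of positive elements of level $l$, induction on the depth proves (2).

(3) Write $W=W_i$, $W'=W_{i^+}$, $u=u_i$ and $\gamma_n'=P_{i^+}(\gamma_n)$, with $\gamma'_{-1}=0$. The space $W$ has index $q^k\le Q$ in $\theta^{-1}W'$. Hence there is an identity of entire functions
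$$e_{W'}(\theta x)=\sum_{n=0}^r\beta_n\,e_W(x)^{q^n}$$
with $\beta_n\in\mathbb C_\infty$. By part (1), the left side equals $\sum_n\gamma_n'e_{W'}(x)^{q^n}$ as a formal series. Substituting (5) gives
$$\beta_0=\gamma_0',\qquad \beta_n=\gamma_n'-\gamma_{n-1}'u^{q^n-q^{n-1}}\quad(1\le n\le r).$$
Now evaluate the identity at $x=b_i$. The sum telescopes:
$$\frac1{u_{i^+}}=\sum_{n=0}^r\beta_nu^{-q^n}=\gamma_r'u^{-Q}.$$
Thus $u_{i^+}P_{i^+}(\gamma)=u_i^Q$. By Lemma 2.1, the assertion for $i$ implies the assertion for $i^+$.

If the assertion holds for all $(k,d)$ with a given $k$, then letting $d\to\infty$ shows that $P_{(k+1,0)}$ kills $J$ and $\rho$. So does $P_{(1,0)}$. For $k\le r$ we also have $P_{(k,0)}(\gamma)=g_r(\Lambda_{k-1})=0$. This completes the induction and shows that $P_\omega(I)=0$. ∎

The set $\mathcal B$ is counted, by weight, by the series in (1). Let $\mathcal C$ consist of $\emptyset$ and all $(s,\mathfrak b)$ with $s\ge1$ and $\mathfrak b\in\mathcal B$. It is counted by
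$$1+\frac x{1-x}\cdot\frac{1-x^Q}{1-x-\dots-x^Q}=\frac1{1-x-\dots-x^Q}.\tag{6}$$

**Lemma 2.3.** *The $X_{\mathfrak s}$ with $\mathfrak s\in\mathcal B$ span the graded vector space $\mathcal H/I$. Those with $\mathfrak s\in\mathcal C$ span $\mathcal H/J$.*

*Proof.* An index $\mathfrak s\notin\mathcal B$ has the form $(\mathfrak a,Q+c_1,c_2,\dots,c_l)$ for a nonempty index $\mathfrak c=(c_1,\dots,c_l)$, or the form $(\mathfrak a,Q)$, in which case we put $\mathfrak c=\emptyset$. If $\mathfrak s\notin\mathcal C$, we can and do choose $\mathfrak a\ne\emptyset$. Define
$$h_{\mathfrak s}=\begin{cases}\rho M_{\mathfrak c}\in I&\text{if }\mathfrak a=\emptyset,\\ y_{\mathfrak a'}\big(y_s(\rho M_{\mathfrak c})-y_{s+1}(\gamma M_{\mathfrak c})\big)\in J&\text{if }\mathfrak a=(\mathfrak a',s).\end{cases}$$
This element has coefficients in $\mathbb F_p[\theta]$. Modulo $\theta$ it equals $y_{\mathfrak a}(M_{(Q)}M_{\mathfrak c})$, which is $M_{\mathfrak s}$ plus lexicographically smaller terms.

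In a fixed weight, replace $X_{\mathfrak s}$ by $h_{\mathfrak s}$ for all $\mathfrak s\notin\mathcal B$, or for all $\mathfrak s\notin\mathcal C$. The resulting family has determinant $\equiv1\pmod\theta$ with respect to the $M_{\mathfrak s}$. It is therefore a basis. ∎

## 3. Relations among truncated series

Let $L\supset K$ be a field that is complete for some non-archimedean absolute value.

**Definition.** An *orbit* over $L$ consists of $K$-algebra homomorphisms $P_d:\mathcal H\to L$ and elements $u_d\in L^\times$, for $d\ge0$, such that $u_d\to0$ and
$$P_0(J)=0,\qquad P_{d+1}=u_d\triangleright P_d,\qquad P_d(\rho)=u_dP_d(\gamma),\qquad \Delta:=\lim_{d\to\infty}P_d(\gamma)\ne0.$$

By Proposition 2.2, each $\omega$ gives the orbit $(P_{(r,d)},u_{(r,d)})_d$ over $\mathbb C_\infty$, with $\Delta=g_r(\Lambda_r)$.

Fix an orbit and extend each $P_d$ to $\mathcal H_L$ by linearity. Iterating the recursion gives
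$$P_d(f)=\sum_{m\geq0}\ \sum_{j_1,\dots,j_m\ge1}P_0(\partial_{j_m}\cdots\partial_{j_1}f)\sum_{d>d_1>\dots>d_m\ge0}u_{d_1}^{j_1}\cdots u_{d_m}^{j_m}.\tag{7}$$
If $f$ has weight at most $w$, only terms with $j_1+\dots+j_m\le w$ occur. So $P_d(f)$ is bounded and $P_{d+1}(f)-P_d(f)=O(|u_d|)$. In particular $P_\infty=\lim P_d$ exists. Lemma 2.1 gives $P_d(J)=0$ for all $d$, and
$$u_{d+1}P_{d+1}(\gamma)=u_d^Q.\tag{8}$$
Hence $|u_d|$ is eventually decreasing. Also $P_\infty(I)=0$.

For $n\ge Q$, let $\mathcal H^{[n]}$ be the subalgebra generated by the elements of weight at most $n$. It is finitely generated and contains $\mathcal G$. The homomorphism $T$ maps its generators into $\mathcal H^{[n]}[U]$, so it is stable under all $\partial_j$.

**Lemma 3.1.** *Let $F$ be a field with $K\subset F\subset L$. Let $Z_w$ be the image under $P_\infty$ of the weight $w$ part of $\mathcal H^{[n]}_F$. For $f\in\mathcal H_F^{[n]}$ homogeneous of weight $w$, there are unique $c_0,c_1,\ldots\in L$ such that, for every $N$,*
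$$P_d(f)=\sum_{j<N}c_ju_d^j+O(|u_d|^N)\qquad(d\to\infty).$$
*They satisfy $\Delta^jc_j\in Z_{w+j(Q-2)}$.*

*Proof.* Uniqueness holds because $0\ne u_d\to0$.

For $w\in\mathbb Z$, say that a sequence has *type $(w,N)$* if it equals $\sum_{j<N}c_ju_d^j+O(|u_d|^N)$ for some $c_j$ with $\Delta^jc_j\in Z_{w+j(Q-2)}$. Since $Z_wZ_{w'}\subset Z_{w+w'}$ and $\Delta\in Z_{Q-1}$, the following rules hold.

* A product of sequences of types $(w,N)$ and $(w',N)$ has type $(w+w',N)$.
* Multiplication by $u_d/\Delta$ takes type $(w,N)$ to type $(w+2-Q,N+1)$. Multiplication by $u_d$ takes it to type $(w+1,N+1)$.
* If a sequence of type $(0,N)$ tends to $1$, its inverse has type $(0,N)$.

Put $\delta_d(f)=(P_d(f)-P_\infty(f))/u_d$. We prove by induction on $N$, for all $f$ simultaneously, that $\delta_d(f)$ has type $(w-1,N)$. This implies the lemma. For $N=0$ it says that $\delta_d(f)$ is bounded, which holds because $|u_d|$ eventually decreases.

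Assume the claim for $N$. Then every $P_d(f)$ has type $(w,N+1)$. In the identity
$$\frac{P_{d+1}(\gamma)}\Delta=1+\frac{u_d}\Delta\Big(\delta_d(\gamma)+\sum_{j\ge1}u_d^{j-1}P_d(\partial_j\gamma)\Big),$$
the bracket has type $(Q-2,N)$. So the left side and its inverse have type $(0,N+1)$. By (8),
$$\eta_d:=\frac{u_{d+1}}{u_d}=u_d^{Q-2}\cdot\frac{u_d}\Delta\cdot\frac\Delta{P_{d+1}(\gamma)}.$$
Thus multiplication by $\eta_d$ takes any type $(w',N)$ to $(w',N+1)$. In particular $\eta_d$ has type $(0,N+1)$.

Substituting $u_{d+1}=\eta_du_d$ in the expansion of $\delta_{d+1}(f)$ shows that this shifted sequence has type $(w-1,N)$. Therefore
$$\delta_d(f)=\eta_d\,\delta_{d+1}(f)-\sum_{j\ge1}u_d^{j-1}P_d(\partial_jf)$$
has type $(w-1,N+1)$. ∎

Take $F=L$ and let $n$ vary. By uniqueness, $f\mapsto\sum c_ju^j$ and $U\mapsto u$ define an $L$-algebra homomorphism
$$\varphi:\mathcal H_L[U]\to L[[u]].$$
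It kills $J$ and $\gamma U-\rho$. In particular $\varphi(\rho)=\Delta u+\cdots$ has order one.

By (8), the sequence $u_{d+1}$ has the expansion $\psi(u)=u^Q/\varphi(T\gamma)$, which has order $Q$. Let $\sigma$ be the substitution $u\mapsto\psi(u)$ on $L[[u]]$. Expanding $P_{d+1}(f)$ in two ways gives
$$\varphi(Tf)=\sigma\varphi(f)\qquad(f\in\mathcal H_L).\tag{9}$$
Since $\sigma$ multiplies orders by $Q$, comparing orders modulo $Q$ shows that for $h_j\in L[[u]]$,
$$\sum_{j=0}^{Q-1}u^j\sigma(h_j)=0\quad\Longrightarrow\quad h_0=\dots=h_{Q-1}=0.\tag{10}$$

**Proposition 3.2.** *For every orbit, the kernel of $\varphi$ on $\mathcal H_L$ is $J_L$. In particular, if $f\notin J_L$, then $P_d(f)\ne0$ for all large $d$. The Hilbert series of $\mathcal H/J$ is (6).*

*Proof.* Put $y_s^\star f=\sum_{j\ge0}y_{s+j}\partial_jf$. Then $T(y_s^\star f)-y_s^\star f=U^s\,Tf$, so (9) gives
$$(\sigma-1)\varphi(y_s^\star f)=u^s\sigma\varphi(f).$$
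Put $M^\star_{\mathfrak s}=y^\star_{s_1}\cdots y^\star_{s_m}1$, which is homogeneous of the same weight as $\mathfrak s$. We claim that the $\varphi(M^\star_{\mathfrak s})$ with all $s_i\le Q$ are $L$-linearly independent.

Use induction on the maximal depth in a relation. Write the relation as
$$c+\sum_{s=1}^Q\varphi(y_s^\star f_s)=0,$$
where $c\in L$ and each $f_s$ is a combination of such $M^\star_{\mathfrak s}$ of smaller depth. Applying $\sigma-1$ gives $\sum_{s=1}^Qu^s\sigma\varphi(f_s)=0$. By (10), each $\varphi(f_s)$ is zero. By induction all coefficients of the $f_s$ vanish, and then $c=0$. This proves the claim.

The indices with all $s_i\le Q$ are counted by (6). By Lemma 2.3, that series bounds the Hilbert series of $\mathcal H_L/J_L$ from above. Since $\varphi$ kills $J_L$, these $M^\star_{\mathfrak s}$ must form a basis of $\mathcal H_L/J_L$, and $\varphi$ is injective on this quotient. ∎

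Orbits exist, so $J$ is a prime ideal and $\rho\notin J$. Hence $I$ is an ideal, and the Hilbert series of $\mathcal H/I$ is $1-x^Q$ times (6). This is the series (1). Lemma 2.3 now gives the following.

**Corollary 3.3.** *The $X_{\mathfrak b}$, $\mathfrak b\in\mathcal B$, form a $K$-basis of $\mathcal H/I$.*

## 4. The quotient is a polynomial ring

**Theorem 4.1.** *The algebra $\mathcal S=\mathcal H/J$ is a polynomial ring over $K$ on homogeneous generators that include $\gamma_1,\dots,\gamma_r,\rho$.*

*Proof.* Fix $n\ge Q$ and fix $\omega$ as in Section 2. Let $\varphi$ be the map attached to the orbit of $\omega$. Put
$$H=\mathcal H^{[n]}_{\mathbb C_\infty},\qquad J'=H\cap J_{\mathbb C_\infty},\qquad R=H/J'.$$
Then $R$ is a finitely generated graded domain, and each $P_i$ is a point of the variety $Y=\operatorname{Spec}R$.

For $P\in Y(\mathbb C_\infty)$, let $\mu(P)$ be the dimension of the space of Zariski tangent vectors at $P$ that kill $\gamma_1,\dots,\gamma_r,\rho$. We compute $\mu(P_{(r,d)})$ for large $d$ and transport the resulting bound back to the origin $P_{(1,0)}$.

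**Step 1: $TJ'$ lies in the ideal $\mathfrak M=(J',\gamma U-\rho)$ of $H[U]$.**

Extend $T$ to $H[U]$ by $TU=U$. It is the identity modulo $U$, hence injective. It preserves the finite-dimensional graded pieces, so it is an automorphism.

Let $\mathfrak N=(J',U^Q-\rho)$. By (3), $T(U^Q-\rho)=\gamma U-\rho$. Together with (9), this shows that $\varphi\circ T$ kills $\mathfrak N$. Modulo $\mathfrak N$, every element has the form $\sum_{j<Q}f_jU^j$ with $f_j\in H$. So (9), (10) and Proposition 3.2 show that the kernel of $\varphi\circ T$ on $H[U]$ is exactly $\mathfrak N$.

Thus $T\mathfrak N$ is the kernel of $\varphi$ on $H[U]$, and it contains $\mathfrak M$. The quotients of $H[U]$ by $\mathfrak M$ and by $T\mathfrak N$ are isomorphic, as graded algebras, to
$$R[U]/(\gamma U-\rho)\quad\text{and}\quad R[U]/(U^Q-\rho).$$
Each is a quotient of the domain $R[U]$ by a nonzero homogeneous element of weight $Q$. Their Hilbert series therefore agree, so $\mathfrak M=T\mathfrak N\supset TJ'$.

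**Step 2: $\mu(P_{(1,0)})\le\mu(P_{(r,d)})$ for all $d$.**

A tangent vector counted by $\mu(P_i)$ is a homomorphism $\xi:H\to\mathbb C_\infty[\varepsilon]/(\varepsilon^2)$ that lifts $P_i$, kills $J'$, and agrees with $P_i$ on $\mathcal G$. Extend it by $\xi(U)=u_i$. By Proposition 2.2(3), it then kills $\mathfrak M$.

By Step 1, $\xi\circ T$ kills $J'$. It lifts $P_{i^+}$, and it agrees with $P_{i^+}$ on $\mathcal G$ because $T\mathcal G\subset\mathcal G[U]$. The map $\xi\mapsto(\xi\circ T)|_H$ is linear on tangent vectors. It is injective because $T$ is an automorphism fixing $U$. Hence $\mu(P_i)\le\mu(P_{i^+})$.

Next, $\mu(P)$ is the corank of a Jacobian matrix whose entries are polynomial functions of $P$. A minor that is nonzero at $P_{(k+1,0)}$ is nonzero at $P_{(k,d)}$ for large $d$. Hence $\mu(P_{(k,d)})\le\mu(P_{(k+1,0)})$ for large $d$. These two inequalities prove Step 2.

**Step 3: the matrix $\big(\partial P_{(r,d)}(\gamma_l)/\partial\omega_j\big)_{1\le l,j\le r}$ is invertible for large $d$.**

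The norm $|\sum f_j\omega_j|$ on $K_\infty^r$ is equivalent to $\max|f_j|$. So on a small closed polydisc about $\omega$, every nonzero linear form with coefficients in $A$ has constant absolute value. The sums of Section 2 therefore converge in the Tate algebra of this polydisc and may be differentiated termwise. The matrix in question thus tends to $(\partial g_l/\partial\omega_j)$, where $g_l=g_l(\Lambda_r)$. It suffices to show that this limit is invertible.

Suppose that the derivation $D=\sum v_j\,\partial/\partial\omega_j$ at $\omega$ kills $g_1,\dots,g_r$. Write $e_{\Lambda_r}(x)=\sum\alpha_mx^{q^m}$. By (4), each $\alpha_m$ is a polynomial over $K$ in $g_1,\dots,g_r$, so $D\alpha_m=0$. Now apply $D$ to the identity
$$\omega_j+\sum_{m\ge1}\alpha_m\omega_j^{q^m}=0,$$
which converges in the same Tate algebra. This gives $v_j=0$ for every $j$.

**Step 4: $\mu(P_{(r,d)})=\dim R-r-1$ for large $d$.**

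The map $\varphi$ embeds $\operatorname{Frac}R$ in $\mathbb C_\infty((u))$, and $\varphi(\rho)$ has order one. So $\rho$ is not a $p$-th power in $\operatorname{Frac}R$. Since $\mathbb C_\infty$ is perfect, there is a nonempty open subset of $Y$ on which $Y$ is smooth and $\mathrm d\rho$ is nowhere zero. By Proposition 3.2, this subset contains $P_{(r,d)}$ for all large $d$.

The maps $f\mapsto\partial P_{(r,d)}(f)/\partial\omega_j$ are $r$ tangent vectors to $Y$ at $P_{(r,d)}$. They kill $\rho$, because $P_{(r,d)}(\rho)=u_{(r,d-1)}^Q$. By Step 3, their values on $\gamma_1,\dots,\gamma_r$ form an invertible matrix. Hence $\mathrm d\gamma_1,\dots,\mathrm d\gamma_r,\mathrm d\rho$ are linearly independent at the smooth point $P_{(r,d)}$. This proves Step 4.

**Conclusion.** Let $R_+$ be the ideal generated by the elements of positive weight. It is the maximal ideal of $P_{(1,0)}$. By Steps 2 and 4,
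$$\dim_{\mathbb C_\infty}R_+\big/\big(R_+^2+\operatorname{span}(\gamma_1,\dots,\gamma_r,\rho)\big)\le\dim R-r-1.$$
By the graded Nakayama lemma, $R$ is generated by $\gamma_1,\dots,\gamma_r,\rho$ and at most $\dim R-r-1$ further homogeneous elements. These generators must number exactly $\dim R$ and be algebraically independent.

Now $R_+/R_+^2$ is the part of weight at most $n$ of $(\mathcal S_+/\mathcal S_+^2)\otimes_K\mathbb C_\infty$. So $\gamma_1,\dots,\gamma_r,\rho$ extend to a homogeneous family in $\mathcal S$ that lifts a basis of $\mathcal S_+/\mathcal S_+^2$. This family generates $\mathcal S$. For each $n\geq Q$, its members of weight at most $n$ generate $R$ and number $\dim R$. Hence the family is algebraically independent. ∎

## 5. Passing to the limit

**Theorem 5.1.** *Let $(P_d,u_d)$ be an orbit over $L$, and let $F$ be a field with $K\subset F\subset L$. Assume that:*

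* *$F$ is a function field in one variable over some field $F_0$, and the absolute value of $L$ restricts to that of a place $v$ of $F/F_0$;*
* *$u_0\in F$ and $P_0(\mathcal H)\subset F$.*

*Then the kernel of $P_\infty:\mathcal H_F\to L$ is $I_F$.*

*Proof.* By (7) and (8), all $u_d$ lie in $F$ and $P_d(\mathcal H_F)\subset F$.

**Heights.** For a projective point over $F$, put
$$\operatorname{ht}(x_0:\dots:x_m)=-\sum_{\mathfrak p}\deg\mathfrak p\cdot\min_j\operatorname{ord}_{\mathfrak p}x_j,$$
where $\mathfrak p$ runs over the places of $F/F_0$. Let $h_d=\operatorname{ht}(1:u_0:\dots:u_d)$. With $\Gamma=P_{d+1}(\gamma)$, equation (8) gives
$$(1:u_0:\dots:u_{d+1})=(\Gamma:\Gamma u_0:\dots:\Gamma u_d:u_d^Q).$$
By (7), the coordinates on the right are polynomials of total degree at most $Q$ in $u_0,\dots,u_d$. Their coefficients lie in a finite set independent of $d$. Since all places are non-archimedean, $h_{d+1}\le Qh_d+O(1)$. Hence $h_d=O(Q^d)$.

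Equation (8) also gives $\operatorname{ord}_vu_{d+1}=Q\operatorname{ord}_vu_d+O(1)$. As $\operatorname{ord}_vu_d\to\infty$, it follows that $\operatorname{ord}_vu_d\gg Q^d$ for large $d$. So there is an integer $C\geq1$ with
$$h_d\le C\operatorname{ord}_vu_d\qquad\text{for all large }d.$$

**A bound on orders of vanishing.** Let $f\in\mathcal H_F\setminus J_F$ have weight at most $w$; it need not be homogeneous. By Proposition 3.2, $N=\operatorname{ord}_u\varphi(f)$ is finite. For large $d$ we then have $P_d(f)\neq0$ and
$$\operatorname{ord}_vP_d(f)=N\operatorname{ord}_vu_d+O_f(1).$$
By (7), the polar divisor of $P_d(f)$ has degree at most $wh_d+O_f(1)$. Its zero divisor has the same degree, so
$$\operatorname{ord}_vP_d(f)\le Cw\operatorname{ord}_vu_d+O_f(1).$$
Letting $d\to\infty$ gives
$$\operatorname{ord}_u\varphi(f)\le Cw.\tag{11}$$

**Counting dimensions.** Fix $n\ge Q$. Let $R$ be the image of $\mathcal H_F^{[n]}$ in $\mathcal H_F/J_F$, and let $Z=P_\infty(R)$. By Theorem 4.1, $R$ is a polynomial ring in finitely many homogeneous variables, one of which is $\rho$. With $Z_w$ as in Lemma 3.1, put $Z_{\le w}=\sum_{j\le w}Z_j$.

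Write $\varphi(f)=\sum c_j(f)u^j$. By Lemma 3.1 and (11), the map
$$R_{\le w}\longrightarrow\big(Z_{\le(1+CQ)w}\big)^{\oplus(Cw+1)},\qquad f\longmapsto\big(\Delta^jc_j(f)\big)_{0\le j\le Cw},$$
is well defined, $F$-linear and injective.

We have $\dim_FR_{\le w}\gg w^{\dim R}$. The space $Z_{\le w}$ lies in the span of the monomials of degree at most $w$ in a fixed finite set of generators of $Z$. Hence $\dim_FZ_{\le w}=O(w^{\dim Z})$. The injection therefore gives
$$\dim R\le\dim Z+1.$$
But $Z$ is a quotient of the domain $R/\rho R$, which has dimension $\dim R-1$. A proper quotient would have smaller dimension. So the kernel of $P_\infty$ on $R$ is $\rho R$. As $n$ is arbitrary, the theorem follows. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Part 1 follows from Proposition 2.2 and Lemma 2.3.

For part 2, fix $\mathbf z'$ and put $\Lambda'=\Lambda_{\mathbf z'}$. Let $\phi$ be the Drinfeld module of $\Lambda'$, so that $e_{\Lambda'}(ax)=\phi_a(e_{\Lambda'}(x))$ for $a\in A$. Take $\omega=(z_r,\dots,z_1)$. Then $P_{(r,0)}$ does not depend on $z_1$. Moreover, $u_{(r,d)}$ is the value at $t=1/e_{\Lambda'}(z_1)$ of the rational function
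$$u_d(t)=\sum_{a\text{ monic},\ \deg a=d}\frac1{\phi_a(1/t)}\in\mathbb C_\infty(t).$$
This function is nonzero and vanishes at $t=0$ to order at least $q^{(r-1)d}$.

Let $F=\mathbb C_\infty(t)$ and $L=\mathbb C_\infty((t))$, with the $t$-adic absolute value. Since $r\ge2$, we have $u_d(t)\to0$ in $L$. Put $P_0=P_{(r,0)}$ and $P_{d+1}=u_d(t)\triangleright P_d$. Then $P_d(f)$ is a rational function that specializes to $P_{(r,d)}(f)$, and it converges $t$-adically to some $P_\infty(f)\in\mathbb C_\infty[[t]]$.

We compare this formal limit with the analytic one. As $\deg\phi_\theta>1$, there is $c\in|\mathbb C_\infty^\times|$ such that $|\phi_\theta(x)|\ge2|x|$ whenever $|x|\ge1/c$. For such $x$ and monic $a$ of degree $d$, we get $|\phi_a(x)|\ge2^d|x|$. So $u_d(t)$ has no pole on the disc $|t|\le c$ and is bounded there by $2^{-d}c$. By (7), $P_d(f)$ converges in the Tate algebra of this disc. Each Taylor coefficient is eventually constant, so the limit is $P_\infty(f)$.

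Every $t$ with $0<|t|\le c$ equals $1/e_{\Lambda'}(z_1)$ for some $z_1\in\mathbb C_\infty$. This $z_1$ is not in $K_\infty\Lambda'$: the function $e_{\Lambda'}$ is bounded on the compact quotient $K_\infty\Lambda'/\Lambda'$, whereas $|e_{\Lambda'}(\theta^dz_1)|\to\infty$. Hence $(z_1,\mathbf z')\in\Omega^r$, and the value of $P_\infty(f)$ at $t$ is $P_\omega(f)$.

It follows that $P_\infty(\gamma)\ne0$, because its values are $g_r(\Lambda_{\mathbf z})\neq0$. The identity $P_d(\rho)=u_d(t)P_d(\gamma)$ holds at infinitely many $t$, and hence in $F$. So $(P_d,u_d(t))$ is an orbit satisfying the hypotheses of Theorem 5.1, with $F_0=\mathbb C_\infty$.

Now suppose that $\sum_{\mathfrak b\in\mathcal B}c_{\mathfrak b}(t)E_r(\mathfrak b;\mathbf z)=0$ for all $z_1$, where the sum is finite and $c_{\mathfrak b}\in\mathbb C_\infty[t]$. The power series $P_\infty(\sum c_{\mathfrak b}X_{\mathfrak b})$ vanishes on the punctured disc, so it is zero. Theorem 5.1 gives $\sum c_{\mathfrak b}X_{\mathfrak b}\in I_F$. By Corollary 3.3, every $c_{\mathfrak b}$ is zero. ∎

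**Proof of Theorem B.** By Proposition 2.2, the map is a homomorphism that kills $I_F$ and sends $\gamma_j$ to $g_j$. By Corollary 3.3 and Theorem A, it sends a basis of $\mathcal H_F/I_F$ to linearly independent functions. So its kernel is $I_F$, and its image is isomorphic to $(\mathcal S/\rho\mathcal S)\otimes_KF$. Now apply Theorem 4.1. ∎

**Proof of Corollary C.** The ideal $J$ is zero in weights at most $Q$. The first two assertions therefore follow from Theorem B.

For the third, let $D$ be the domain $\mathcal H_{\mathbb F_p}$. In $D[\theta]$ there is a chain of prime ideals
$$0\subsetneq J\cap D[\theta]\subsetneq I\cap D[\theta].$$
The first inclusion is strict because $y_1\rho-y_2\gamma\equiv M_{(1,Q)}\pmod\theta$. The second is strict because $\rho\notin J$. If $I\cap D$ were zero, localization would give a chain of three primes in the principal ideal domain $\operatorname{Frac}(D)[\theta]$. This is impossible, so $\ker\widehat E_r=I\cap D\neq0$. ∎

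**Proof of Theorem D.** Choose an $A$-basis $\omega_1,\dots,\omega_{r-1}$ of $\Lambda'$. Let $F\subset\mathbb C_\infty$ be a finite extension of $K$ containing the $g_j(\Lambda')$ and $u_{(r,0)}=1/e_{\Lambda'}(\omega_r)$.

The map $P_{(r,0)}$ sends $\gamma_j$ to $g_j(\Lambda')$ and $\rho$ to $0$. By Theorem 4.1, there is a homomorphism $P_0:\mathcal H\to F$ that kills $J$ and agrees with $P_{(r,0)}$ on $\mathcal G$: send the remaining polynomial generators to zero.

Put $u_d=u_{(r,d)}$ and $P_{d+1}=u_d\triangleright P_d$. Since $T\mathcal G\subset\mathcal G[U]$, the maps $P_d$ and $P_{(r,d)}$ agree on $\mathcal G$ for all $d$. Hence $(P_d,u_d)$ is an orbit over $\mathbb C_\infty$, and $P_\infty(\gamma_j)=g_j(\Lambda)$ for $1\le j\le r$.

By Theorem 5.1, with $F_0=\mathbb F_q$, the map $P_\infty$ is injective on $\mathcal H_F/I_F$. By Theorem 4.1, the elements $\gamma_1,\dots,\gamma_r$ are algebraically independent in this ring. ∎

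**Remarks.**

1. The identification $x_{\mathfrak s}\mapsto X_{\mathfrak s}$ does not depend on $r$, and it takes the $q$-shuffle product to the product of $\mathcal H_{\mathbb F_p}$. Indeed, by [CCHT1] and Theorem B, the difference between the two products of a pair of words gives a relation in every rank. By Corollary C, it vanishes once $q^r$ exceeds its weight. An isomorphism between these two algebras was constructed earlier by Hu [Hu, §2].
2. Take $r=1$, $\omega=1$, and let $F$ be any finite extension of $K$. Then Corollary 3.3 and Theorems 4.1 and 5.1 recover, without $t$-motives, the basis theorem of [CCM, IKLNP] and the polynomiality proved in [La].

## References

[ADR] M. Ably, L. Denis, F. Recher, *Transcendance de l'invariant modulaire en caractéristique finie*, Math. Z. 231 (1999).

[CCHT1] T.-W. Chang, S.-Y. Chen, F.-J. Huang, H.-C. Tsui, *On $q$-shuffle relations for multiple Eisenstein series of arbitrary rank in positive characteristic*, arXiv:2504.18879.

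[CCHT2] T.-W. Chang, S.-Y. Chen, F.-J. Huang, H.-C. Tsui, *Algebra structures of multiple Eisenstein series in positive characteristic*, arXiv:2603.10376.

[CCHT3] C.-Y. Chang, S.-Y. Chen, F.-J. Huang, H.-C. Tsui, *On multiple Eisenstein series in positive characteristic: direct sum result*, arXiv:2609.18777.

[CCM] C.-Y. Chang, Y.-T. Chen, Y. Mishiba, *On Thakur's basis conjecture for multiple zeta values in positive characteristic*, Forum Math. Pi 11 (2023).

[Che] H.-J. Chen, *On shuffle of double Eisenstein series in positive characteristic*, J. Théor. Nombres Bordeaux 29 (2017).

[De] L. Denis, *Indépendance algébrique de logarithmes en caractéristique $p$*, Bull. Austral. Math. Soc. 74 (2006).

[Fe] G. Fernandes, *Méthode de Mahler en caractéristique non nulle : un analogue du théorème de Ku. Nishioka*, Ann. Inst. Fourier 68 (2018).

[Go] D. Goss, *Basic Structures of Function Field Arithmetic*, Springer, 1996.

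[HHLL] J. Hu, H. Huang, L. Lai, K. Li, *$\mathbb F_q$-linear relations among Thakur's multiple zeta values in positive characteristic*, arXiv:2608.26636.

[Hu] J. Hu, *Todd's relation conjecture and binary relations for multiple zeta values in positive characteristic*, arXiv:2609.08263.

[IKLNP] B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac, L. H. Pham, *Zagier–Hoffman's conjectures in positive characteristic*, Forum Math. Pi 12 (2024).

[IKN] B.-H. Im, H. Kim, T. Ngo Dac, *The threshold for linear independence of multiple zeta values in positive characteristic*, arXiv:2604.25451.

[La] L. Lai, *A polynomial basis for the multizeta algebra in positive characteristic*, arXiv:2609.24773.

[ND] T. Ngo Dac, *On Zagier–Hoffman's conjectures in positive characteristic*, Ann. of Math. 194 (2021).

[To] G. Todd, *A conjectural characterization for $\mathbb F_q(t)$-linear relations between multizeta values*, J. Number Theory 187 (2018).
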